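\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\e}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.} }

\title{The Maximum Length of the Acyclic Orientation Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acyclic orientation of a known graph $G$ is hidden, and we may ask for the
direction of one edge at a time. Let $c(G)$ denote the worst-case number of
questions that an optimal strategy uses to identify the orientation.

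We prove that $c(G)\le\floor{n^2/4}+1$ for every graph $G$ of sufficiently
large order $n$, with equality if and only if $G$ is a complete tripartite
graph $K_{k,k,s}$ with $s\in\{1,2,3\}$. In particular, there is a constant $C$
such that $c(G)\le n^2/4+C$ for all graphs, which settles a problem posed by
Aigner, Triesch, and Tuza in 1995.
\end{abstract}

\section{Introduction}

Two players, \emph{Algy} (he) and \emph{Strategist} (she), play the
\emph{acyclic orientation game} on a graph $G$. In each move Algy queries an
edge and Strategist gives it a direction, never creating a directed cycle. They
stop as soon as only one acyclic orientation of $G$ agrees with the answers.
Algy wants a short game and Strategist a long one, and $c(G)$ denotes the
number of moves under optimal play.

Playing on the complete graph amounts to sorting by comparisons, so
$c(K_n)=(1+o(1))\,n\log_2n$; see Ford and Johnson~\cite{FJ} or
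Knuth~\cite[Section~5.3.1]{Kn}. The game on general graphs was investigated by
Aigner, Triesch, and Tuza~\cite{ATT}, and on random graphs by Alon and
Tuza~\cite{AT}. A close relative is the \emph{generalized sorting} problem of
Huang, Kannan, and Khanna~\cite{HKK}, in which the hidden orientation is
promised to contain a directed Hamiltonian path. Building on work of Khanna,
Putterman, and Song, Daliri and Mackey~\cite{DM} and Behnezhad and
Ferrante~\cite{BF} have recently shown that a randomized algorithm can solve
that problem with $O(n\log n)$ expected queries on every graph.

Without the promise the game can last much longer. In a bipartite graph
Strategist may direct all edges from one part to the other, and then every edge
has to be queried. Hence $c(G)$ can be as large as $\floor{n^2/4}$ for a graph
of order $n$. Aigner, Triesch, and Tuza~\cite[Page~10]{ATT} asked whether
$c(G)\le(1/4+o(1))\,n^2$ always holds and, more strongly, whether
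$c(G)\le n^2/4+C$ for an absolute constant $C$.

Pikhurko~\cite{Pi} answered the first question positively and left the second
one open. He also found, for each $n\ge3$, a graph of order $n$ with
$c(G)\ge\floor{n^2/4}+1$. The best earlier upper bound that we know of is a
refinement of his argument by Jiang, reported in~\cite[Section~3]{Pi}, which
gives $c(G)\le n^2/4+2n^{7/4}(\ln n)^{1/4}$ for large $n$.

We determine the maximum of $c(G)$, and all graphs attaining it, for every
large $n$. Let $K_{k,k,s}$ be the complete tripartite graph with parts of sizes
$k$, $k$, and $s$.

\begin{theorem}\label{th:main}
There is $n_0$ such that every graph $G$ of order $n\ge n_0$ satisfies
\[
 c(G)\le\floor{n^2/4}+1 .
\]
Equality holds if and only if $G\cong K_{k,k,s}$, where $s\in\{1,2,3\}$ and
$2k+s=n$.
\end{theorem}

Thus there is one extremal graph when $n$ is even and there are two when $n$ is
odd. Since only finitely many graphs have order less than $n_0$, the second
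question also has a positive answer.

\begin{corollary}
There is a constant $C$ such that $c(G)\le n^2/4+C$ for every $n$ and every
graph $G$ of order $n$.
\end{corollary}

The proof follows the stability method of Simonovits~\cite{Si} and starts from
the random sampling argument of~\cite{Pi}. If $c(G)>n^2/4$, then $G$ contains
an almost complete balanced bipartite graph. Algy can afford to query all edges
across this bipartition, but nearly every query inside a part must be paid for
by a pair across that he does not query. This rules out sampling the whole
graph, so he samples across the bipartition only. Strategist cannot let him
deduce a positive proportion of the edges across, and this forces her to split
the vertices into `low' and `high' ones. Within a part, an edge between a low
and a high vertex is then typically deduced for free, while an edge between two
vertices of the same kind saves linearly many queries. The only queries that
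may remain unpaid are those that decide to which part a vertex with many
neighbours in both parts should belong. They account for the term $+1$.

The description of the extremal graphs does need $n$ to be large. We have not
been able to decide whether the inequality in Theorem~\ref{th:main} holds for
all $n$; see the remark at the end of the paper.

\section{Notation}

Put $t(n)=\floor{n^2/4}$, the largest size of a bipartite graph of order $n$.
We write $e(G)$ for the number of edges of $G$, and $N_G(v)$ and $d_G(v)$ for
the neighbourhood and the degree of a vertex. The subgraph induced by $S$ is
$G[S]$, and the bipartite subgraph between disjoint sets $S$ and $T$ is
$G[S,T]$.

For each graph $G$ we fix a strategy of Strategist that makes every play last
at least $c(G)$ moves. A \emph{position} is a sequence of queries and answers
that can arise against this strategy. In a given position we write $x<y$, and
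say that $x$ is \emph{below} $y$ and $y$ is \emph{above} $x$, if the answers
contain a directed path from $x$ to $y$. An edge is \emph{determined} if one of
its ends is below the other. The game is over precisely when all edges are
determined. A linear order $\prec$ on $V(G)$ is \emph{compatible} with the
position if $x<y$ implies $x\prec y$. For sets, $S\prec T$ means that
$x\prec y$ for all $x\in S$ and $y\in T$.

Algy \emph{clears} a set of edges by going through it and querying each edge
that is still undetermined. An edge that is determined but has not been queried
is \emph{saved}. Algy will never query a determined edge, so saved edges stay
saved. Since he can always finish by clearing $E(G)$, in every position we have
\begin{equation}\label{eq:saved}
 c(G)\le e(G)-(\text{the number of saved edges}).
\end{equation}

Asymptotic notation refers to a sequence of graphs whose order $n$ tends to
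infinity, and inequalities are claimed for large $n$ only. All error terms are
uniform over the vertices, sets, orders, and positions under consideration.

\section{Graphs with Large $c(G)$}\label{large}

We begin with the lower bound. The strategy is that of
Pikhurko~\cite[Section~3]{Pi}, who used it for $s=1$ and $s=2$.

\begin{proposition}\label{pp:lower}
If $k\ge1$ and $s\in\{1,2,3\}$, then $c(K_{k,k,s})\ge t(2k+s)+1$.
\end{proposition}

\begin{proof}
Let the parts be $X$, $Y$, and $Z$, with $|Z|=s$. Strategist answers according
to an order $Z^-\prec X\prec Y\prec Z^+$, where $z\in Z$ is put into $Z^+$ if
the first query at $z$ joins it to $X$, and into $Z^-$ otherwise. An edge
between consecutive sets of this order cannot be deduced from other edges, so
all these $k^2+sk$ edges are queried. The first query at a vertex of $Z$ is not
one of them. Hence the game lasts at least $k^2+sk+s$ moves, and this equals
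$t(2k+s)+1$ for $s=1,2,3$.
\end{proof}

The upper bound needs two auxiliary results. The first is a variant of Claim~1
in~\cite[Section~3]{Pi} and has essentially the same proof; such arguments go
back to Bollob\'as and Rosenfeld~\cite{BR}. Given a graph $F$ and a linear
order $\prec$ on $V(F)$, a \emph{monotone path} is a triple $x\prec y\prec z$
with $xy,yz\in E(F)$. It is \emph{missed} by a set $D\subseteq E(F)$ if no
monotone path with the same ends $x,z$ has both of its edges in $D$.

\begin{lemma}\label{lm:sample}
Every graph $F$ of order $n$ has a set $D\subseteq E(F)$, with $o(n)$ edges at
each vertex, such that for every linear order on $V(F)$ only $o(n^3)$ monotone
paths are missed by $D$.
\end{lemma}

\begin{proof}
Let $w=\ceil{n^{9/10}}$, and put each edge into $D$ independently with
probability $q=n^{-1/3}$. Given an order, call a pair of vertices \emph{rich}
if they are the ends of at least $4w$ monotone paths.

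Fix an order and $w$ disjoint rich pairs. Each of these pairs is joined by at
least $2w$ monotone paths whose middle vertex lies in none of the pairs. All
these paths are edge-disjoint, so the probability that $D$ contains none of
them is at most $(1-q^2)^{2w^2}\le\exp(-n^{17/15})$. There are at most
$n!\,n^{2w}=\exp(O(n\ln n))$ ways to choose the order and the pairs. By the
union bound and the Chernoff bound, we can fix $D$ for which none of these
events occurs and which has at most $2qn$ edges at each vertex.

Now take any order. Among the rich pairs not joined by a monotone path in $D$
there are no $w$ disjoint ones, so there are at most $2wn$ such pairs. Thus $D$
misses at most $2wn\cdot n+4w\binom n2=o(n^3)$ monotone paths.
\end{proof}

Part~(i) of the next lemma was observed in~\cite{Pi}, where it is derived from
the triangle removal lemma and the Erd\H os--Simonovits stability theorem. We
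use instead a standard averaging over neighbourhoods (compare~\cite{EFPS}).

\begin{lemma}\label{lm:coarse}
Let $G$ be a graph of order $n$ with $c(G)\ge t(n)$, and consider a position in
which $o(n^2)$ edges have been queried. Then there are a partition
$V(G)=S\cup T$ and a compatible linear order $\prec$ such that the following
hold.
\begin{enumerate}
\item[(i)] $e(G[S,T])=n^2/4-o(n^2)$. In particular, $|S|,|T|=n/2+o(n)$.
\item[(ii)] There are only $o(n^3)$ pairs $(xy,v)$ in which $xy$ is an edge
inside one part and $v$ is a vertex of the other part that does not lie between
$x$ and $y$ in $\prec$.
\item[(iii)] At least one of $S$ and $T$ spans $o(n^2)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue the play by clearing the set $D$ that Lemma~\ref{lm:sample} gives for
$G$. Let $\prec$ be compatible with the new position, and let $H$ be the
spanning subgraph of undetermined edges. Since $o(n^2)$ queries have been made,
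$e(H)\ge n^2/4-o(n^2)$. If $x\prec y\prec z$ is a triangle of $G$ with
$xz\in E(H)$, then it is a monotone path missed by $D$. So there are $o(n^3)$
such triangles, and in particular $H$ has $o(n^3)$ triangles.

The number of edges of $H$ between $N_H(v)$ and its complement is
$\sum_{u\in N_H(v)}d_H(u)-2e(H[N_H(v)])$. The average of this over all $v$ is
\[
 \frac1n\sum_u d_H(u)^2-o(n^2)\ge\frac{4e(H)^2}{n^2}-o(n^2)
 \ge\frac{n^2}4-o(n^2).
\]
Hence some partition $S\cup T$ has $e(H[S,T])=n^2/4-o(n^2)$, which gives~(i).

All but $o(n^2)$ pairs between $S$ and $T$ are edges of $H$. So all but
$o(n^3)$ of the pairs $(xy,v)$ in~(ii) satisfy $xv,yv\in E(H)$. Each of these
gives a triangle of $G$ whose first and last vertices are adjacent in $H$, and
(ii) follows.

Finally, take an edge inside $S$ and an edge inside $T$. The first of their four
ends does not lie between the ends of the other edge. By~(ii) we get
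$e(G[S])\,e(G[T])\le n\cdot o(n^3)$, which implies~(iii).
\end{proof}

\section{The Exact Upper Bound}\label{exact}

Most of the work goes into graphs of large minimum degree.

\begin{theorem}\label{th:mindeg}
There is $n_1$ such that the following holds. If $G$ has order $n\ge n_1$,
minimum degree at least $\floor{n/2}$, and $c(G)>t(n)$, then $c(G)=t(n)+1$ and
$G\cong K_{k,k,s}$ for some $k$ and some $s\in\{1,2,3\}$.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples $G$ with $n\to\infty$. We
shall pass to subsequences freely. Let $V=V(G)$.

Apply Lemma~\ref{lm:coarse} to the initial position. (The lemma serves only to
give information; the queries in its proof are not part of the play constructed
below.) We may assume that $e(G[T])=o(n^2)$ and that $e(G[S])/n^2$ tends to a
limit $\rho\ge0$. Discarding $o(n)$ vertices, we obtain $A_0\subseteq S$ and
$B_0\subseteq T$ with the following properties.
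\begin{enumerate}
\item[(a)] Both sets have size $n/2+o(n)$, and each vertex of either set is
adjacent to all but $o(n)$ vertices of the other.
\item[(b)] Each vertex of $B_0$ has $o(n)$ neighbours in $B_0$.
\item[(c)] $e(G[A_0])=(\rho+o(1))\,n^2$. If $\rho=0$, then each vertex of $A_0$
has $o(n)$ neighbours in $A_0$.
\end{enumerate}
Let $G_0=G[A_0,B_0]$. Define positive constants
\[
 \eta=\begin{cases}\min\{\rho,1/100\}&\text{if }\rho>0,\\
 1/100&\text{if }\rho=0,\end{cases}
 \qquad p=\frac{\eta}{100},\qquad \e=p^3 .
\]
Algy plays in seven steps.

\step1 Algy clears the set $D_0\subseteq E(G_0)$ that Lemma~\ref{lm:sample}
gives for $G_0$.

\begin{claim}\label{cl:budget}
After Step~1, all but $o(n^2)$ edges inside $A_0$ are determined. In every
later position, only $o(n^2)$ edges of $G_0$ are saved.
\end{claim}

\begin{cproof}
Apply Lemma~\ref{lm:coarse} to the position after Step~1, obtaining a partition
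$S'\cup T'$ and an order $\prec$. Part~(i) of the lemma and~(b) imply that
$|B_0\cap S'|\,|B_0\cap T'|=o(n^2)$. As all parts have size $n/2+o(n)$, we may
assume that $T'$ differs from $B_0$, and $S'$ from $A_0$, in $o(n)$ vertices.

Count the pairs $(xy,v)$ in which $xy$ is an undetermined edge inside $A_0$ and
$v\in B_0$ is a common neighbour of $x$ and $y$. By~(a), each such edge is in
$n/2-o(n)$ pairs. By part~(ii) of the lemma, $v$ lies between $x$ and $y$ in
all but $o(n^3)$ pairs. When it does, the three vertices form a monotone path
of $G_0$, and this path is missed by $D_0$ because $xy$ is undetermined. So
there are $o(n^3)$ pairs in total, which proves the first statement.

It follows that all but $o(n^2)$ edges of $G$ outside $G_0$ are saved after
Step~1. If $\sigma$ edges of $G_0$ are saved in a later position,
then~\eqref{eq:saved} gives $t(n)<c(G)\le e(G_0)-\sigma+o(n^2)$. Since
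$e(G_0)\le t(n)$, we have $\sigma=o(n^2)$.
\end{cproof}

\step2 Algy clears a set $R\subseteq E(G_0)$ such that every vertex has at most
$pn$ $R$-neighbours, every two vertices have at most $p^2n$ common
$R$-neighbours, and
\begin{equation}\label{eq:R}
 |R\cap E(G[S,T])|=p\,|S|\,|T|+o(n^2)\qquad
 \text{for all }S\subseteq A_0,\ T\subseteq B_0 .
\end{equation}
By~(a) and the Chernoff bound, choosing each edge of $G_0$ independently with
probability $p$ gives such a set with probability $1-o(1)$. We shall often use
the following consequence of~\eqref{eq:R}: if $T$ is a subset of one of $A_0$
and $B_0$, then all but $o(n)$ vertices of the other have $p|T|+o(n)$
$R$-neighbours in $T$.

Fix an order $\prec$ compatible with the position after Step~2. Note that we are
free to read all answers, and $\prec$, in reverse. When $\rho=0$ we are also
free to exchange the names of $A_0$ and $B_0$.

\begin{claim}\label{cl:layers}
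Up to these symmetries, there are sets $L,U\subseteq A_0$ and $M\subseteq B_0$
that cover all but $o(n)$ vertices and satisfy $L\prec M\prec U$ and
$|L|\ge|U|$. If $\rho>0$, then $|U|\ge\eta n$.
\end{claim}

\begin{cproof}
Fix $\gamma>0$. Suppose that $S_1\prec S_2\prec S_3\prec S_4$ are sets of size
at least $\gamma n$ that lie alternately in $A_0$ and $B_0$, starting with
either. All but $o(n)$ vertices $u\in S_1$ have at least $p\gamma n/2$
$R$-neighbours in $S_2$, and all but $o(n)$ vertices $v\in S_4$ have that many
in $S_3$. For such $u$ and $v$, the two neighbourhoods are joined by an edge of
$R$ by~\eqref{eq:R}, so $u<v$. Only $p|S_1||S_4|+o(n^2)$ edges between $S_1$
and $S_4$ can have been queried, so at least $(1-p)\gamma^2n^2-o(n^2)$ are
saved. This contradicts Claim~\ref{cl:budget}.

As $\gamma$ was arbitrary, there is a positive integer $h=o(n)$ such that no
four such sets of size $h$ exist. Cut $A_0\cup B_0$ into intervals
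$I_1\prec I_2\prec I_3\prec I_4$ as follows. Let $I_1$ be the shortest initial
interval with $h$ vertices from one of $A_0$ and $B_0$; call this set $P$ and
the other one $P'$. Let $I_2$ be the shortest next interval with $h$ vertices
of $P'$. Let $I_3$ be the shortest next interval with $h$ vertices of $P$, or
everything that remains if there is no such interval. The rest, $I_4$, has
fewer than $h$ vertices of $P'$. Hence the sets
\[
 L=P\cap(I_1\cup I_2),\qquad M=P'\cap I_3,\qquad U=P\cap I_4
\]
cover all but at most $4h$ vertices of $A_0\cup B_0$. By reversal we may assume
that $|L|\ge|U|$. If $\rho=0$, we may also assume that $P=A_0$, and we are done.

Let $\rho>0$, and let $S$ be any of the sets $L,M,U$ that lies in $A_0$. Among
these three sets there is $T\subseteq B_0$ with $|T|\ge n/4-o(n)$. Say
$S\prec T$, the other case being symmetric. All but $o(n)$ vertices $y\in S$
have at least $pn/5$ $R$-neighbours in $T$. If $x\in S$ is below such a vertex
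$y$, then $x$ is below all these neighbours, and so at least
$pn/5-p^2n-o(n)$ edges of $G_0$ at $x$ are saved. By Claim~\ref{cl:budget}
there are $o(n)$ such vertices $x$. Thus $S$ spans $o(n^2)$ determined edges
and, by Claim~\ref{cl:budget} again, $o(n^2)$ edges altogether. Now~(c) forces
$P=A_0$ and $|L|\,|U|\ge(\rho-o(1))\,n^2$. Therefore
$|U|\ge(2\rho-o(1))\,n\ge\eta n$.
\end{cproof}

Let $A^*$ consist of the vertices of $L$ with at least $pn/5$ $R$-neighbours in
$M$, and let $B^*$ consist of the vertices of $M$ with at least $pn/5$
$R$-neighbours in $L$. We call these two sets the \emph{cores}. Since
$|L|,|M|\ge n/4-o(n)$, the cores contain all but $o(n)$ vertices of $L\cup M$.
So
\begin{equation}\label{eq:outside}
 |V\setminus(A^*\cup B^*)|=|U|+o(n)\le n/4+o(n).
\end{equation}

In this or any later position, call a vertex \emph{low} if it is below at least
$\e n$ vertices of $B^*$, and \emph{high} if it is above at least $\e n$
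vertices of $A^*$. These properties persist as the play goes on. A vertex below
a low vertex is low, and a vertex above a high vertex is high. Already after
Step~2, every vertex of $A^*$ is low and every vertex of $B^*$ is high. Also,
all but $o(n)$ vertices of $U$ have an $R$-neighbour in $B^*$ and are therefore
high.

By~\eqref{eq:outside} and the minimum degree condition, every vertex has at
least $n/10$ neighbours in one of the cores. Partition $V=A_1\cup B_1\cup W$,
where the vertices of $A_1$ have that many neighbours in $B^*$ only, those of
$B_1$ in $A^*$ only, and those of $W$ in both cores. By~(a) and~(b) we have
$A_0\subseteq A_1\cup W$ and $B_0\subseteq B_1$.

\step3 Algy divides $V$ into two \emph{sides} $A$ and $B$. There are two cases,
and we may assume that the same one occurs along the whole sequence.

\smallskip\noindent\emph{The three-layer case: $|U|\ge\eta n$.} Algy makes no
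queries and puts $A=A_1\cup W$ and $B=B_1$. In this case we set
$W^+=W^-=\emptyset$.

\smallskip\noindent\emph{The two-layer case: $|U|<\eta n$.} Here $\rho=0$ by
Claim~\ref{cl:layers}, so $A_0\subseteq A_1$ by~(c). Thus $W$ is disjoint from
$A_0\cup B_0$. In particular, $|W|=o(n)$ and no edge at $W$ has been queried.
In this case we make no further use of $L$, $M$, and $U$, and remember only
that at most $\eta n+o(n)$ vertices lie outside the cores. The situation is
then symmetric under reversing all answers while exchanging the letters $A$ and
$B$ and the words low and high. So we may assume that
\begin{equation}\label{eq:larger}
 |A_1|\ge|B_1| .
\end{equation}
For each $z\in W$, Algy picks a neighbour $a_z\in A^*$, using distinct vertices
for distinct $z$, and queries $za_z$. Let $W^+=\{z\in W:a_z<z\}$ and
$W^-=W\setminus W^+$. He puts $A=A_1\cup W^+$ and $B=B_1\cup W^-$. Note that
the vertices of $W^-$ are low.

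\smallskip
In both cases $A_0\subseteq A$ and $B_0\subseteq B$, so each side has size
$n/2+o(n)$. The only queried edges inside the sides are the $o(n)$ disjoint
edges $za_z$ with $z\in W^+$. For $v\in V$, let $N^*(v)$ be the set of its
neighbours in the core of the opposite side. By construction,
$|N^*(v)|\ge n/10$ for every $v$.

\step4 Choose a set $R'$ of pairs between $A$ and $B$, taking each pair
independently with probability $p$, and let
$N'(v)=\{u\in N^*(v):uv\in R'\}$. By the Chernoff bound we can fix $R'$ with the
following properties.
\begin{enumerate}
\item[(d)] $R'$ has at most $pn$ pairs at each vertex, and at most
$p|S||T|+o(n^2)$ pairs between any $S\subseteq A$ and $T\subseteq B$.
\item[(e)] $|N'(v)|\ge pn/11$ for every $v\in V$.
\item[(f)] If $x\ne y$ are on the same side, then
$|N'(x)\cap N'(y)|=p^2|N^*(x)\cap N^*(y)|+o(n)$, and at most $3p^2n$ vertices
$u\in N'(y)$ satisfy $xu\in R\cup R'$.
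\end{enumerate}
(The last quantity has mean at most $2p^2n$, because $x$ has at most $pn$
$R$-neighbours.) Algy clears all edges $vu$ with $v\in V$ and $u\in N'(v)$.

Call a position from now on \emph{early} if at most $\e^2n^2/4$ of the queried
edges of $G_0$ lie outside $R\cup R'$. The position after Step~4 is early,
since all such edges belong to $D_0$.

\begin{claim}\label{cl:cut}
In an early position no vertex is both low and high. Moreover, a low vertex is
above fewer than $\e n$ vertices of $A^*\cup B^*$, and a high vertex is below
fewer than $\e n$ of them.
\end{claim}

\begin{cproof}
Suppose that some vertex is above all of $S\subseteq A^*$ and below all of
$T\subseteq B^*$, where $|S|,|T|\ge\e n$. Then every edge of $G[S,T]$ is
determined. By~(a), \eqref{eq:R}, and~(d), at least
\[
 (1-2p)|S||T|-\e^2n^2/4-o(n^2)\ge\e^2n^2/2
\]
of these edges are saved, contradicting Claim~\ref{cl:budget}.

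Thus a low vertex is not high. It is therefore above fewer than $\e n$ vertices
of $A^*$ and above no vertex of $B^*$. The statement for high vertices is
symmetric.
\end{cproof}

After Step~4 every vertex is low or high. Indeed, if $v\in A$ is above some
vertex of $N'(v)\subseteq B^*$, then it is high. Otherwise it is below all of
$N'(v)$ and is low by~(e). The argument for $v\in B$ is symmetric. Hence each
side is partitioned into its low vertices and its high vertices. We call the
four resulting sets \emph{classes}, and from now on the words low and high refer
to this fixed partition.

Call a vertex \emph{full} if it has at most $pn$ non-neighbours on the opposite
side. By~(a), all vertices of $A_0\cup B_0$ are full, so only $o(n)$ vertices
are not.

\begin{claim}\label{cl:free}
Let a low vertex $x$ and a high vertex $y$ be on the same side. If at least one
of them is full, then $x<y$ after Step~4.
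\end{claim}

\begin{cproof}
We have $|N^*(x)\cap N^*(y)|\ge n/10-pn$, so $|N'(x)\cap N'(y)|>2\e n$ by~(f).
Each vertex of $N'(x)\cap N'(y)$ is comparable with both $x$ and $y$. By
Claim~\ref{cl:cut}, one of them is above $x$ and below $y$.
\end{cproof}

\step5 Algy clears all edges inside the classes. None of them is in $G_0$, so
the position stays early.

For $x$ and $y$ in the same class, say that $x$ is \emph{behind} $y$ if, at the
end of Step~5, either they are low and $x<y$, or they are high and $y<x$. This
relation is a strict partial order, and every edge inside a class has one end
behind the other.

\begin{claim}\label{cl:behind}
Only $o(n)$ vertices are behind another vertex.
\end{claim}

\begin{cproof}
Let $x\in A_0\cup B_0$ be behind $y$. Suppose that they are low, the other case
being symmetric. By Claim~\ref{cl:cut}, all but at most $\e n$ vertices of
$N'(y)$ are above $y$, and hence above $x$. The queried edges of $G_0$ all lie
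in $D_0\cup R\cup R'$. So, by~(a), (e), and~(f), at least
\[
 pn/11-\e n-3p^2n-o(n)\ge pn/20
\]
edges of $G_0$ at $x$ are saved. By Claim~\ref{cl:budget} there are $o(n)$ such
vertices $x$, and there are $o(n)$ vertices outside $A_0\cup B_0$.
\end{cproof}

Call a vertex \emph{covered} if it is behind a full vertex. Let $X$ be the set
of vertices that are covered or are not full. By Claim~\ref{cl:behind},
$|X|=o(n)$. By transitivity, each covered vertex $x$ is behind a full vertex
that is not covered. Fix one and call it $\hat x$.

\step6 For each covered $x$, Algy clears all edges between $\hat x$ and
$N^*(\hat x)$. This takes $o(n^2)$ queries, so the position is still early.

\step7 Algy clears all remaining edges, which ends the game.

\medskip
Let $Q$ be the graph on $V$ formed by all queried edges. Then
$e(Q)\ge c(G)>t(n)$. By Claim~\ref{cl:free},
\begin{equation}\label{eq:mixed}
 \parbox{0.8\textwidth}{an edge of $Q$ that joins the two classes of one side
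 either was queried in Step~3 or has no full end.}
\end{equation}
In particular, each vertex is in $o(n)$ such edges.

\begin{claim}\label{cl:cheap}
$\sum_{x\in X}d_Q(x)\le|X|\,(1-p)\,n/2$.
\end{claim}

\begin{cproof}
First let $x\in X$ not be covered. Then $x$ is not full, so it has at most
$n/2-pn+o(n)$ neighbours on the opposite side. A neighbour of $x$ in its own
class is either behind $x$ or not full, so there are $o(n)$ of these by
Claim~\ref{cl:behind}. Together with~\eqref{eq:mixed}, this gives
$d_Q(x)\le n/2-pn+o(n)\le(1-p)n/2$.

Now let $x$ be covered, and consider the edges of $Q$ from $x$ to the opposite
core. Steps~1--4 contribute at most $2pn+o(n)$ of them. Step~6 contributes at
most $|X|$, because $x$ is not of the form $\hat y$. After Step~6, the full
vertex $\hat x$ is comparable with all but at most $pn$ vertices of the
opposite core. By Claim~\ref{cl:cut}, all but at most $\e n$ of these
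comparable vertices are above $\hat x$ if $\hat x$ is low, and below $\hat x$
if it is high. They are then comparable with $x$ as well. So Step~7 contributes
at most $pn+\e n$ edges. Using~\eqref{eq:mixed}, we obtain
\begin{equation}\label{eq:covered}
 d_Q(x)\le4pn+f(x)+g(x),
\end{equation}
where $f(x)$ is the number of vertices of the opposite side outside its core
and $g(x)$ is the number of neighbours of $x$ in its own class.

Consider the three-layer case. Each class of $A$ has at least $\eta n-o(n)$
vertices, since the low class contains $A^*$ and the high class contains almost
all of $U$. So for $x\in A$ we have $f(x)=o(n)$ and $g(x)\le n/2-\eta n+o(n)$.
For $x\in B=B_1$ we have $f(x)\le n/4+o(n)$ and $g(x)\le n/10+o(n)$. As
$\eta=100p$, in both cases~\eqref{eq:covered} gives $d_Q(x)\le(1-p)n/2$.

Consider the two-layer case. At most $\eta n+o(n)$ vertices lie outside the
cores, so~\eqref{eq:covered} gives $d_Q(x)\le n/50+g^*(x)$, where $g^*(x)$
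counts the neighbours of $x$ that lie both in its class and in the core of its
side. If $x\notin W$, then $g^*(x)<n/10$. If $x\in W^-$, or if $x\in W^+$ is
high, then the class of $x$ is disjoint from the core of its side and
$g^*(x)=0$. In all these cases $d_Q(x)\le n/8$.

It remains to deal with the covered low vertices $x\in W^+$. For such $x$, the
vertex $a_x$ is in the same class and $a_x<x$. Hence $a_x$ is behind $\hat x$
and is covered. Since $a_x\notin W$, we get
\[
 d_Q(x)+d_Q(a_x)\le\Big(\frac n{50}+\frac n2+o(n)\Big)+\frac n8\le(1-p)\,n .
\]
The pairs $\{x,a_x\}$ are disjoint subsets of $X$, so the claim follows.
\end{cproof}

\begin{claim}\label{cl:empty}
$X=\emptyset$.
\end{claim}

\begin{cproof}
Every edge inside a class meets $X$: if both its ends are full, then one of
them is covered. By~\eqref{eq:mixed}, the graph $Q-X$ therefore has at most
$|W^+|$ edges inside the sides. Let $j=|X|$. Since
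$t(m)-t(m-1)=\floor{m/2}$, we have $t(n)-t(n-j)\ge j(n-j)/2$. By
Claim~\ref{cl:cheap},
\[
 e(Q)\le t(n-j)+|W^+|+\frac{j(1-p)n}2\le t(n)-\frac{j(pn-j)}2+|W^+| .
\]
Both $j$ and $|W^+|$ are $o(n)$. So $j\ge1$ would give $e(Q)<t(n)$, a
contradiction.
\end{cproof}

Thus all vertices are full and every class is an independent set of $G$. Put
$s=|W^+|$ and $r=|W^-|$. By~\eqref{eq:mixed}, exactly $s$ edges of $Q$ lie
inside the sides. As $e(Q)>t(n)$, we have $s\ge1$, so we are in the two-layer
case.

Each $z\in W^+$ is high, since it is adjacent to the low vertex $a_z$ on its
own side. If $z\in W^+$ and $z'\in W^-$, then $z'<a_{z'}<z$ after Step~4 by
Claim~\ref{cl:free}. Every edge queried up to that moment has an end in
$A_0\cup B_0$, so $zz'\notin E(Q)$. Consequently,
\[
 t(n)<e(Q)\le|A|\,|B|-sr+s ,
\]
which forces $r=0$. So $A=A_1\cup W$ and $B=B_1$. Let $d=|A_1|-|B_1|$, which is
non-negative by~\eqref{eq:larger}. Then $|A|\,|B|=t(n)-\floor{(d+s)^2/4}$. For
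every positive integer $m$ we have $\floor{m^2/4}\ge m-1$, with equality only
if $m\le3$. Hence
\[
 t(n)+1\le c(G)\le e(Q)\le|A|\,|B|+s
 =t(n)-\Big\lfloor\frac{(d+s)^2}4\Big\rfloor+s\le t(n)+1-d .
\]
It follows that $d=0$ and that equality holds throughout. In particular,
$c(G)=t(n)+1$, $|W|=s\in\{1,2,3\}$, and $A_1\cup W$ is completely joined to
$B_1$.

Since $|A_1|=|B_1|$, condition~\eqref{eq:larger} also holds with the roles of
the two sides exchanged. So our argument applies equally to a second play, which
continues from the position after Step~2 with these roles exchanged. It shows
that $W$ is completely joined to $A_1$ as well.

Return to the first play. The high class of $A$ is independent and contains the
non-empty set $W$, so it contains no vertex of $A_1$. Thus $W$ and $A_1$ are the
two classes of $A$, and both are independent. The second play shows in the same
way that $B_1$ is independent. Hence $G\cong K_{k,k,s}$ with $k=|A_1|$. So $G$
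is not a counterexample, and this contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $n_1\ge3$ be as in Theorem~\ref{th:mindeg} and put $n_0=n_1^2$. Let $G$
have order $n\ge n_0$ and $c(G)>t(n)$.

For any graph $F$ and vertex $v$ we have $c(F)\le c(F-v)+d_F(v)$, because Algy
can play optimally on $F-v$ and then clear the edges at $v$. If $F$ has order
$m$ and $d_F(v)<\floor{m/2}=t(m)-t(m-1)$, this gives
\[
 c(F-v)-t(m-1)\ge c(F)-t(m)+1 .
\]
Starting from $G$, delete such vertices one at a time for as long as possible.
We arrive at a graph $F$ of some order $m$ with minimum degree at least
$\floor{m/2}$ and
\[
 c(F)\ge t(m)+1+(n-m).
\]
Since $c(F)\le\binom m2$, we have $n\le m^2$ and so $m\ge n_1$.
Theorem~\ref{th:mindeg} now gives $c(F)=t(m)+1$. Hence $m=n$ and $F=G$, and by
the same theorem $G\cong K_{k,k,s}$ with $s\in\{1,2,3\}$. Conversely, these
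graphs attain the bound by Proposition~\ref{pp:lower}.
\end{proof}

\noindent\textbf{Remark.} For $n=4,5,6,7$ the sorting numbers $c(K_n)$ are
$5,7,10,13$ respectively (see~\cite[Section~5.3.1]{Kn}), and each of them equals
$\floor{n^2/4}+1$. So the list of extremal graphs in Theorem~\ref{th:main} is
not valid for small $n$. On the other hand, we know of no graph of any order $n$
with $c(G)>\floor{n^2/4}+1$. Our proof, in which we have not tried to estimate
$n_0$, does not exclude a small one.

\end{document}
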